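\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{define}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{open}[theo]{Open Problem}
\newtheorem{clm}{Claim}[theo]

\newcommand{\e}{\epsilon}
\newcommand{\D}{{\cal D}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Sk}{{\rm Sk}}
\newcommand{\Del}{{\rm Del}}
\newcommand{\Top}{{\rm Top}}
\newcommand{\Core}{{\rm Core}}
\newcommand{\Side}{{\rm Side}}
\newcommand{\Chain}{{\rm Chain}}
\newcommand{\lev}{{\rm lev}}

\title{\large\bf Testing Minor-Closed Properties with $\poly(1/\e)$ Queries\\
under Arbitrary Degrees and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every minor-closed graph property, such as planarity,
can be tested with $\poly(1/\e)$ queries in graphs of arbitrary degree
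with arbitrary edge weights. The tester samples edges and neighbors
according to the unknown weights and queries weighted degrees.
Distance is measured by the same weights.
The polynomial bound of Kumar, Seshadhri and Stolman requires
bounded degree and uniform weights. We remove both assumptions.

In particular, every minor-closed property has a $\poly(1/\e)$-query tester
in Goldreich's augmented vertex-distribution-free (VDF) model,
regardless of the vertex distribution and its effective support size.
It follows that in this model, unlike in the original VDF model,
constant-query testing does not reduce to constant-query testing
with one-sided error. This answers a question of Goldreich.

A weighted planar graph cannot in general be cut into small pieces
by removing little weight. We use instead a locally computable
decomposition of polynomial depth, and show that a forbidden minor
can be found in it by a recursion of constant depth.
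\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A property tester inspects a tiny part of a graph and decides whether
the graph has a given property or is $\e$-far from having it.
In the bounded-degree model of Goldreich and Ron~\cite{GR},
a central family of testable properties is that of the minor-closed ones.
It includes planarity, cycle-freeness, bounded genus and bounded treewidth.
Benjamini, Schramm and Shapira~\cite{BSS} showed that these properties
can be tested with a number of queries that depends only on $\e$
and the degree bound $d$. Their bound was reduced to exponential~\cite{HKNO},
then to quasi-polynomial~\cite{LR}, and finally to $\poly(d/\e)$
by Kumar, Seshadhri and Stolman~\cite{KSS2,KSS3}.

All these results assume that the degrees are bounded and that
all parts of the graph are equally important.
Goldreich's vertex-distribution-free (VDF) model~\cite{G1} drops
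the second assumption: vertices are drawn from an unknown distribution $\D$,
which also defines the distance between graphs.
He showed that in this model every {\sf strong} tester
(one whose complexity depends only on $\e$) can be given one-sided error.
This rules out strong testers for planarity and cycle-freeness.
In~\cite{G2} he augmented the model with an oracle that evaluates $\D$,
and gave one-sided error testers for bipartiteness and cycle-freeness
of complexity $\widetilde O(\sqrt n)\cdot\poly(1/\e)$,
where $n$ is the effective support size of $\D$.
He asked whether strong testers can be given one-sided error
in the augmented model too.

Two other lines of work are close to ours.
Elek~\cite{E} describes constant-query testers, without a polynomial bound,
for bounded-degree planar graphs in which adjacent vertices have
probabilities within a constant factor of each other.
For unbounded degrees, constant-query testers for bipartiteness~\cite{CMOS}
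and subgraph-freeness~\cite{CS} were given under the promise that
the input excludes a minor. Testing planarity itself takes
$\Omega(\sqrt{|V|})$ queries when only random vertices and neighbors
are available, which motivates the model with random edges of~\cite{CFPS}.
To our knowledge, no $\poly(1/\e)$-query tester for planarity was known
either in that model or in the augmented VDF model.
We give one for every minor-closed property, in a model that covers both settings.

\subsection{The weighted model and the augmented VDF model}

Let $G=(V,E)$ be a finite simple graph with positive edge weights $w$,
normalized so that $w(E)=1$. We write $\deg(v)$ for the total weight
of the edges incident with $v$, and $\deg(S)=\sum_{v\in S}\deg(v)$.
Thus $\deg(V)=2$. Isolated vertices play no role,
and we identify a set of edges with the graph that it forms.
Accordingly, a {\sf minor-closed property} is a nonempty class of graphs,
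other than the class of all graphs, that is closed under taking minors
and under adding isolated vertices.

\begin{define}[the weighted model]
A tester is given $\e$ and may make three kinds of queries.
\begin{enumerate}
\item It may draw an edge $e$ with probability $w(e)$.
\item Given $v$, it may draw an edge $e$ incident with $v$
with probability $w(e)/\deg(v)$.
\item Given $v$, it may obtain $\deg(v)$,
multiplied by a fixed unknown positive constant.
\end{enumerate}
The graph $G$ is {\sf $\e$-far} from $\Pi$ if every $F\subseteq E$
with $G-F\in\Pi$ has $w(F)>\e$. The tester must accept with probability
at least $2/3$ if $G\in\Pi$, and reject with probability at least $2/3$
if $G$ is $\e$-far from $\Pi$.
\end{define}

For uniform weights this is the general graph model with random edges,
random neighbors and degree queries.

In the {\sf augmented VDF model}~\cite[Def.~1.1]{G2}, a graph of degree
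at most $d$ is given by its incidence function
$g:V\times[d]\to V\cup\{\bot\}$. The tester may query $g$, sample $\D$,
and obtain $\D(v)$ for any $v$. The distance between $g$ and $g'$ is
$\Pr_{v\gets\D,\,i\in[d]}[g(v,i)\ne g'(v,i)]$.

\subsection{Our results}

\begin{theo}[testing minor-closed properties in the weighted model]\label{main}
For every minor-closed property $\Pi$ there is a constant $C$ such that
$\Pi$ can be tested in the weighted model with $O(\e^{-C})$ queries.
\end{theo}

The bound does not depend on the number of vertices, on the degrees
or on the weights, and nothing is promised about the input.

\begin{theo}[testing minor-closed properties in the augmented VDF model]\label{vdf}
Every minor-closed property can be tested in the augmented VDF model
with $d\cdot\poly(1/\e)$ queries.
\end{theo}

This answers Open Problem~1.3 of~\cite{G2} in the negative.

\begin{coro}[strong testing does not reduce to one-sided error]\label{sep}
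For every $d\geq3$, cycle-freeness has a strong tester in the augmented
VDF model, but has no strong tester with one-sided error.
\end{coro}

\subsection{Techniques}

The bounded-degree testers rely on the fact that removing an $\e$
fraction of the edges of a minor-free graph leaves pieces
of size $\poly(1/\e)$. With weights this fails even for subcubic trees.
Take a complete binary tree of depth $1/2\e$ whose layers of edges
have equal weight, spread uniformly. After removing weight $\e$,
half of the leaves are still connected to the root.
So pieces may be exponentially large, and the tester cannot read them.

\paragraph{A local hierarchy.}
What survives is small {\em treedepth}. In Section~\ref{hier:sec}
we give local access to a tree of polynomial depth whose nodes hold
polynomially many vertices each, such that almost all the weight lies
on edges between comparable nodes. This plays the role of
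the partition oracles of~\cite{HKNO,KSS3}. We group the vertices
by the order of magnitude of their degrees and discard a few random groups.
This makes the remaining scales almost independent, so that all of them
can be partitioned in parallel by random walks.
The analysis of a single scale combines an entropy-increment argument
(cf.~\cite{BDKY}) with correlated sampling (cf.~\cite{KT}).

\paragraph{Finding the minor.}
A forbidden minor may use many subtrees, each of which uses many
of its own subtrees, and so on. A direct recursive search therefore
costs a polynomial factor for each level of the tree.
We avoid this in three steps (Section~\ref{find:sec}).
First, for each subtree we sample a small {\em skeleton}, which preserves
the connections through the subtree even after a constant number
of vertex failures. Second, we prove that in any family of disjoint
subtrees, {\em all but a constant number}\/ can be replaced by
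their skeletons without losing the minor. This is the main
graph-theoretic step. It uses the vital linkage theorem,
Menger's theorem and Ramsey's theorem.
Third, the part of the tree that must really be explored now has constant width.
We find it by a recursion of constant depth, using an Occam's razor
argument~\cite{BEHW} and the bound of~\cite{BST} on the number
of ways a subgraph can behave with respect to minors.

\subsection{Discussion}

Two-sided error is necessary in Theorems~\ref{main} and~\ref{vdf},
by Corollary~\ref{sep}. By~\cite[Thm.~3.3]{G1}, it follows that
the evaluation oracle is necessary in Theorem~\ref{vdf} too.
Thus the augmentation of~\cite{G2} changes which properties
are strongly testable. Our tester can reject a graph in $\Pi$ only
when it checks the quality of the hierarchy. If the input is promised
to exclude a fixed minor, this check can be omitted and the error is one-sided.

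Our exponent $C$ depends on $\Pi$ and is very large.
In the bounded-degree model the exponent is absolute~\cite{KSS2}.

\begin{open}[a universal exponent]
Can $C$ in Theorem~\ref{main} be made independent of $\Pi$?
\end{open}

\subsection{Quoted results and conventions}\label{conv:sec}

Fix $\Pi$. Constants, and degrees of polynomials, may depend on it.
We use the following results.
\begin{description}
\item[(Q1)] The property $\Pi$ has finitely many minimal forbidden
minors~\cite{RS20}. Hence its members exclude some $K_t$ as a minor.
Also, there is a constant $k$ such that every graph outside $\Pi$ contains
a {\sf model}: a subgraph outside $\Pi$ that is a subdivision of a graph
with at most $k$ edges and no isolated vertices.
A $K_t$-minor-free graph on $n$ vertices has at most $d_tn$ edges,
for a constant $d_t$~\cite{M}.

\item[(Q2)] For every $K_t$-minor-free graph $G$ and integer $q\geq1$
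there is a random set $Z$, containing each vertex with probability
at most $1/q$, such that $G-Z$ always has treedepth $O(q^{t-1})$
(\cite{HLMR}, building on~\cite{DS}).
Treedepth at most $h$ means that the vertices form a rooted forest,
with at most $h$ vertices on each path from a root, in which
the endpoints of every edge are comparable.

\item[(Q3)] A {\sf linkage} is a set of vertex-disjoint paths
(possibly single vertices). Two linkages are {\sf equivalent}
if they join the same pairs of ends. If a linkage with at most $k$ paths
spans a graph and is equivalent to no other linkage in it, then
the treewidth of the graph is bounded by a function of $k$~\cite{RS21}.

\item[(Q4)] For a vertex set $B$, a {\sf $B$-graph} is a graph
with no edge inside $B$. For $B$-graphs $A,A'$, write $A\preceq_BA'$
if $F\cup A\notin\Pi$ implies $F\cup A'\notin\Pi$ for every graph $F$
that meets $A\cup A'$ only in $B$. The equivalence relation
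defined by this preorder has $2^{O(1+|B|^2)}$ classes.
Indeed, \cite{BST} bounds by $2^{O(|B|\log|B|)}$ the number of classes
of the finer relation that refers to all minors of a fixed size.
\end{description}

Random choices attached to a vertex, a level or a tree node are made once
and recorded. The tester makes them on demand, and the analysis
may view them as all made in advance.

A {\sf reliable task} has a nonempty set of valid outputs, and finds one
with probability $1-2^{-n}$ at a cost of $\poly(n/\e)$, using fresh coins.
An example is estimating a probability up to $\pm\poly(\e)$.
We analyze the ideal process in which an invalid output is replaced
by a valid one. Our procedures are nested to constant depth,
so an ideal execution performs $\poly(n/\e)$ tasks.
For a suitable $n=O(\log(1/\e))$, the real and ideal executions
agree with probability $0.99$. The real one is stopped if it exceeds
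the query bound of the ideal one.

We also use the following {\sf missing weight bound}.
Suppose that there are $m$ classes, and that a draw hits each class
of weight $z$ with probability at least $z/\mu$.
Then the expected weight of the classes missed by $N$ draws
is at most $m\mu/N$, because $ze^{-Nz/\mu}\leq\mu/N$.

\section{The Minor Finder}\label{find:sec}

We first give the tester an additional oracle.
It will be implemented in Section~\ref{hier:sec}.

\begin{define}[hierarchies]
A {\sf $K$-hierarchy} of $G$ is a rooted tree of depth less than $K$,
in which each node $x$ has a {\sf bag} of vertices and a number $\mu_x>0$.
The bags are disjoint and need not cover $V$.
The {\sf region} $U_x$ is the union of the bags of $x$ and its descendants,
and the {\sf boundary} $B_x$ is the union of the bags of its proper ancestors.
We require that $\sum_x\mu_x\leq K$, and that the bags on any path
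from the root hold at most $K$ vertices in total.
An {\sf oracle} for the hierarchy supports two operations.
\begin{enumerate}
\item Given $v$, it returns the path from the root to the node whose bag
contains $v$, with the bags on this path, or reports that $v$ is in no bag.
\item Given $x$, it {\sf draws a vertex at $x$}, so that each $u\in U_x$
is drawn with probability at least $\deg(u)/\mu_x$.
\end{enumerate}
An edge is {\sf retained} if its endpoints lie in the bags of comparable
{\rm(}possibly equal\/{\rm)} nodes. We denote by $G'$ the graph
of retained edges, and by $E_x$ the set of retained edges incident with $U_x$.
\end{define}

Note that $\deg(U_x)\leq\mu_x$, and that the edges of $E_x$ have
their endpoints in $U_x\cup B_x$. To {\sf draw an edge at $x$},
draw a vertex at $x$ and then an incident edge.
Each $e\in E_x$ is drawn with probability at least $w(e)/\mu_x$.
Draws outside $U_x$ or $E_x$ are ignored.

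\begin{theo}[finding a minor, given a hierarchy]\label{core}
There is an algorithm that, given an oracle for a $K$-hierarchy,
makes $\poly(K/\e)$ calls and queries and outputs a subgraph of $G$.
If no graph in $\Pi$ is obtained from $G'$ by removing weight at most $\e$,
then with probability at least $0.95$ the output is not in $\Pi$.
\end{theo}

\subsection{Sampling skeletons}

A {\sf $U$-path} is a path whose ends are outside $U$ and whose interior
is nonempty and inside $U$.

\begin{define}[supporting and certifying]\label{cert}
Let $A$ and $S$ be sets of edges, each having an endpoint in $U$.
We say that $S$ {\sf $r$-supports $A$ on $U$} if it contains a tree $R$
with the following properties.
\begin{enumerate}
\item[(a)] The part of $R$ inside $U$ is a nonempty tree.
The other vertices of $R$ are leaves, and they include
all vertices of $A$ outside $U$.
\item[(b)] For every $Z\subseteq U$ with $|Z|\leq r$,
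if $A\cup R$ contains a $U$-path that avoids $Z$,
then $S$ contains a $U$-path with the same ends that avoids $Z$.
\end{enumerate}
We say that $S$ {\sf $r$-certifies $A$ on $U$} if $U$ can be partitioned
into a set $Y$ and {\sf pieces} $Q_1,Q_2,\ldots$ so that no edge
of $A\cup S$ joins different parts, and the following hold.
\begin{enumerate}
\item[(c)] On each piece, the incident edges of $S$ $r$-support
the incident edges of $A$.
\item[(d)] The set $S$ contains internally disjoint $Y$-paths,
one for each pair of vertices joined by a $Y$-path in $A$.
\end{enumerate}
\end{define}

Both relations are preserved when $A$ is replaced by a subset,
and when a vertex outside $U$ is deleted from $A$ and $S$.

\begin{lem}[skeletons]\label{skel}
Fix a constant $r$. Given a node $x$ and $\delta\in(0,1)$,
one can construct a set $\Sk(x)\subseteq E_x$ of size $\poly(K/\delta)$
using $\poly(K/\delta)$ calls and queries, such that the following holds.
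There is a set $\Del(x)$ of expected weight $O(\delta\mu_x)$
for which $\Sk(x)$ $r$-certifies $E_x\setminus\Del(x)$ on $U_x$.
\end{lem}

The set $\Del(x)$ is used only in the analysis.

\begin{proof}
Write $U,B,\mu$ for $U_x,B_x,\mu_x$. To {\em walk in a set of edges}\/
means to draw an incident edge at each step, and to cross it if it belongs
to the set and stay put otherwise. Such a walk is reversible
with respect to $\deg$.

\begin{clm}[a path or a cheap cut]\label{connect}
Let $D\subseteq U$ be a set in which we can test membership,
let $a,b\in(U\cup B)\setminus D$ be distinct, and let $\gamma\in(0,1)$.
Let ${\cal N}$ consist of the edges of $E_x$ inside $D\cup\{a,b\}$.
With $\poly(1/\gamma)$ operations one can reliably either find an $a$--$b$
path in ${\cal N}$ with at most $\ell=\lceil2/\gamma^2\rceil$ inner vertices,
or declare that ${\cal N}$ has an $a$--$b$ cut of weight at most $\gamma\mu$.
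\end{clm}

\begin{proof}
In one trial, draw an edge at $x$. If it is an edge of ${\cal N}$ at $a$,
cross it from $a$ and walk in ${\cal N}$ until reaching $\{a,b\}$,
for at most $\ell$ further steps. The trial succeeds if it reaches $b$.
We declare a cut if all trials fail.

Suppose that all cuts weigh more than $\gamma\mu$.
Give each untruncated trajectory a measure equal to the weight of its first
edge times the probability of its other steps. The trajectories that end at $b$
have measure equal to the effective conductance between $a$ and $b$.
If $\varphi(a)=1$ and $\varphi(b)=0$, then the level sets of $\varphi$ show that
$\sum_{uv\in{\cal N}}w(uv)|\varphi(u)-\varphi(v)|\geq\gamma\mu$.
As $w({\cal N})\leq\mu$, Cauchy--Schwarz shows that the conductance is
at least $\gamma^2\mu$. By reversibility, the total measure of visits to
any $v\in D$ is at most $\deg(v)$. So the trajectories with more than $\ell$
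visits to $D$ have measure at most $\mu/\ell\leq\gamma^2\mu/2$.
Hence a trial succeeds with probability at least $\gamma^2/2$.
\end{proof}

Call this procedure ${\rm Connect}(a,b,D,\gamma)$.
Whenever we invoke it, we add the path found to $\Sk(x)$,
or else add a cut of weight at most $\gamma\mu$ to $\Del(x)$.

\paragraph{Splitting the region.}
Let $\gamma_0=\delta/K^2$, $\ell_0=\lceil2/\gamma_0^2\rceil$
and $\tau=\delta/(K^2\ell_0)$. By drawing vertices at $x$,
reliably find a set $X\subseteq U$ of polynomial size that contains
every vertex of $U$ of degree at least $\tau\mu$.

Let $T=\lceil\delta^{-2}\rceil+1$, and let $P$ be the walk in the retained
edges inside $U$. Let $g(u)$ be the probability that this walk, started at $u$
and stopped before each step with probability $1/T$, visits $X$.
Then $g=1$ on $X$ and $Pg-g=g/(T-1)$ outside $X$.
Summing over the retained edges inside $U$, we get
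$$\sum_{uv}w(uv)(g(u)-g(v))^2
=\sum_{u\in U\setminus X}\deg(u)(1-g(u))\frac{g(u)}{T-1}\leq\frac\mu T.$$
For each $u$, reliably obtain an estimate $\hat g(u)\in[0,1]$ of $g(u)$
with error at most $1/30T$, where $\hat g=1$ on $X$.
Choose $\xi$ uniformly in $[1/3,2/3]$ and let $Y=\{u\in U:\hat g(u)<\xi\}$.
Add to $\Del(x)$ the retained edges between $Y$ and $U\setminus Y$.
Their expected weight is at most
$3\sum_{uv}w(uv)|\hat g(u)-\hat g(v)|\leq4\delta\mu$, by Cauchy--Schwarz.

If $u\in U\setminus(Y\cup X)$, then $g(u)\geq0.3$, so $(Pg-g)(u)\geq0.3/T$.
Hence, with probability at least $0.15/T$, a step from $u$ increases $g$
by at least $0.15/T$, and so increases $\hat g$ by at least $1/15T$.
We can therefore reliably choose a {\em pointer}\/ from $u$ to a neighbor
whose $\hat g$-value is larger by at least $1/15T$. Following pointers from
any $u\in U\setminus Y$ leads, inside $U\setminus Y$ and within $15T$ steps,
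to a vertex of $X$. We call it the {\em anchor}\/ of $u$.
Each vertex of $B$ is its own anchor.

The {\em type}\/ of an edge of $E_x$ with no endpoint in $Y$ is the pair
of anchors of its endpoints. Draw $(|X|+K)^2/\delta$ edges at $x$, and add to
$\Del(x)$ all edges whose type was not drawn. Their expected weight is
at most $\delta\mu$. The drawn types that lie inside $X$ form a graph on $X$.
Each component of it defines a piece $Q$, consisting of the vertices
whose anchors are in the component.
The drawn edges, with the pointer paths from their endpoints, connect
the anchors of $Q$ inside $Q$. They also attach them to every $a\in B$
that forms a drawn type with one of these anchors.
From these edges choose a tree $R_Q$ whose part inside $Q$ is connected
and which has these vertices $a$ as its leaves outside $Q$.
Add $R_Q$ to $\Sk(x)$. Now no edge of $A=E_x\setminus\Del(x)$ joins
different parts, and $R_Q$ satisfies~(a).

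\paragraph{Handling the pieces.}
For a piece $Q$, let $C_0=V(R_Q)$. In round $i=1,\ldots,r+1$, invoke
${\rm Connect}(a,b,Q\setminus C_{i-1},\gamma_i)$ for all pairs
$a,b\in C_{i-1}$, and let $C_i$ be $C_{i-1}$ together with the vertices
of the paths found. Here $\gamma_i$ is $\delta$ divided by the number
of invocations in round $i$, over all pieces. So each round adds weight at most
$\delta\mu$ to $\Del(x)$. As $r$ is constant, all sizes remain polynomial.

To verify (b), take $Z\subseteq Q$ with $|Z|\leq r$, and choose a round $i$
for which $Z$ misses $C_i\setminus C_{i-1}$.
Take a $Q$-path in $A\cup R_Q$ that avoids $Z$. Its ends are in $C_0$.
Split it at its vertices in $C_{i-1}$. Each part is an edge of $R_Q$,
or a path in $A$ with interior in $Q\setminus C_{i-1}$.
In the second case the corresponding invocation did not declare a cut,
since $A$ avoids all declared cuts. So it found a path with interior in
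$C_i\setminus C_{i-1}$. Substituting these paths yields a walk in $\Sk(x)$,
which contains the required $Q$-path.

\paragraph{Handling $Y$.}
For each pair $a,b\in B$ in turn, invoke ${\rm Connect}(a,b,Y',\gamma_0)$,
where $Y'$ is $Y$ without the vertices of the paths found for earlier pairs.
Add to $\Del(x)$ also all edges incident with the inner vertices of these paths.
Vertices of $Y$ have degree below $\tau\mu$, so the total weight added
is at most $K^2\gamma_0\mu+K^2\ell_0\tau\mu=2\delta\mu$.
A $Y$-path in the final $A$ avoids all these inner vertices and all cuts.
So a path was found for its ends, which proves~(d).
\end{proof}

\subsection{Replacing almost all regions by their skeletons}

The next lemma involves no weights and no randomness.
Its point is that $r$ and $f$ do not depend on the number of regions
or on the sizes of their boundaries.

\begin{lem}[rerouting]\label{reroute}
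There are constants $r$ and $f$ such that the following holds.
Let $U_1,\ldots,U_m$ be disjoint sets, and let $S_i$ $r$-certify $A_i$ on $U_i$.
Suppose that $A_i\cup S_i$ has no vertex in $U_{i'}$ for $i'\ne i$,
and that the graph $F$ has no vertex in any $U_i$.
If $F\cup\bigcup_iA_i\notin\Pi$, then there is a set $I$
of at most $f$ indices such that
$$F\cup\bigcup_{i\in[m]}S_i\cup\bigcup_{i\in I}A_i\notin\Pi.$$
\end{lem}

\begin{proof}
Take a model, as in (Q1), and delete its branch vertices.
What remains is a linkage with at most $k$ paths. At most $4k$ of the sets $U_i$
contain a branch vertex or an end of one of these paths. Put their indices in $I$,
move their sets $A_i$ to $F$, and remove them from the family.
Then delete the branch vertices everywhere. Any equivalent linkage in
the remaining graph extends to a model, by restoring the branch vertices.

For each remaining $U_i$, replace all the $Y$-paths used by the linkage
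by the paths in~(d). This gives an equivalent linkage, since a linkage contains
at most one $Y$-path for each pair of ends. Move these paths to $F$.
We now forget the sets $U_i$, and index the pieces instead.
It remains to prove the following.

\begin{clm}[rerouting a linkage]
There are constants $r$ and $f_0$, depending only on $k$,
such that the following holds. Let $Q_1,\ldots,Q_m$ be disjoint,
and let $S_i$ $r$-support $A_i$ on $Q_i$, with tree $R_i$.
Suppose that $A_i\cup S_i$ meets no other $Q_{i'}$, and $F$ meets no $Q_i$.
Suppose that $F\cup\bigcup_iA_i$ contains a linkage with at most $k$ paths
whose ends are outside all the $Q_i$. Then, for some $I$ with $|I|\leq f_0$,
an equivalent linkage exists in
$$\Gamma_I=F\cup\bigcup_{i\in I}(A_i\cup R_i)\cup\bigcup_{i\notin I}S_i.$$
\end{clm}

Let $\omega$ be one more than the treewidth bound in (Q3), and let $r=3\omega$.
Choose an inclusion-minimal $I$ for which $\Gamma_I$ contains an equivalent linkage.
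A {\em passage}\/ of a linkage through $Q_i$ is a subpath that is a $Q_i$-path.
By minimality, every equivalent linkage in $\Gamma_I$ has a passage through
each $Q_i$ with $i\in I$. We assume that $|I|$ is sufficiently large,
and derive a contradiction.

\paragraph{Step 1: Obtaining bounded treewidth.}
Take an equivalent linkage $M_0$ in $\Gamma_I$ and orient its paths.
For $i\in I$, let $T_i$ be the subtree of $R_i$ consisting of its part
inside $Q_i$ and of the leaves at which passages of $M_0$ through $Q_i$ begin.
A vertex begins at most one passage, so the trees $T_i$ are disjoint.
Call their edges {\em free}. Among the equivalent linkages in
$M_0\cup\bigcup_{i\in I}T_i$, let $M$ have the fewest non-free edges.
(A similar choice is used in~\cite{BST}.)
Every passage of $M$ through $Q_i$ meets $T_i$. Indeed, if it avoids
$T_i\cap Q_i$, then it is a passage of $M_0$, and so it has an end in $T_i$.

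Partition each $T_i$ into subtrees, each containing exactly one component
of $M\cap T_i$. Contract these subtrees in $M\cup\bigcup_{i\in I}T_i$,
and let $\Gamma^*$ be the resulting simple graph.
The image $M^*$ of $M$ is a linkage that spans $\Gamma^*$,
and its edges are the non-free edges of $M$.
Every other edge of $\Gamma^*$ comes from a free edge.
A different linkage equivalent to $M^*$ would omit an edge of $M^*$.
It would lift to a linkage equivalent to $M$ with fewer non-free edges,
which is impossible. By (Q3), $\Gamma^*$ has a tree decomposition
with bags of size at most $\omega$. We may assume that its tree
has maximum degree three.

\paragraph{Step 2: Isolating many pieces.}
For $i\in I$, let $H_i$ be the set of vertices of $\Gamma^*$ that contain
a vertex of $T_i$ or of a passage of $M$ through $Q_i$.
By Step~1, $H_i$ is connected. A vertex of $\Gamma^*$ belongs to at most
three sets $H_i$: one on account of a tree $T_i$, and at most two others
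on account of its incident edges in $M^*$.

Assign each $i\in I$ to a node of the decomposition whose bag meets $H_i$.
Each node gets at most $3\omega$ indices. Root the tree at a leaf and,
working upwards, cut off a subtree whenever it has more than $9\omega$ indices.
Each resulting subtree has at most $21\omega$ indices, and all but one
have more than $9\omega$. At least half of the subtrees are incident with
at most three of the cut edges.

Consider such a subtree with more than $9\omega$ indices.
At most $3\omega$ vertices occur both in its bags and in other bags.
These {\em shared}\/ vertices meet at most $9\omega$ sets $H_i$.
So some $H_i$ is contained in the set $O$ of vertices that occur only
in the bags of this subtree. At most $6\omega$ edges of $M^*$ leave $O$,
since they all go to shared vertices. Discard the at most $2k$ sets $O$
that contain an end of a path of $M^*$. Each remaining set meets $M$
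in at most $3\omega=r$ subpaths, which we call its {\em runs}.

We have obtained disjoint sets $O_1,\ldots,O_N$ and indices $i_1,\ldots,i_N\in I$,
such that all passages of $M$ through $Q_{i_n}$ lie within runs of $O_n$.
The number $N$ tends to infinity with $|I|$.

\paragraph{Step 3: Arranging the runs in lanes.}
Order the vertices of $M$ by listing its paths one after another,
and let $(n,a)$ denote the $a$-th run of $O_n$.
By Ramsey's theorem we may pass to a subfamily, with $N>r!+r+2$,
in which all sets have the same number $q$ of runs,
the path containing $(n,a)$ depends only on $a$,
and the relative order of the $2q$ runs of $O_n$ and $O_{n'}$
is the same for all $n<n'$.

Consider $a<a'$. Either all $a$-th runs precede all $a'$-th runs,
or $a$ and $a'$ are {\em interleaved}. The latter means that
$(n,a)<(n,a')<(n',a)<(n',a')$ for all $n<n'$
(the increasing case), or for all $n>n'$ (the decreasing case).
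Split $[q]$ into maximal intervals in which consecutive indices are interleaved,
and call these intervals {\em lanes}. There are $\lambda\leq r$ lanes,
and all runs of one lane precede all runs of the next.

The first and last indices $a<z$ of a lane are interleaved as well.
In the increasing case this is because
$(1,z)<(2,z-1)<\cdots<(1+z-a,a)$, and the other case is symmetric.
Hence each lane lies on one path of $M$.
Let its {\em $n$-th stretch}\/ be the subpath from $(n,a)$ to $(n,z)$, inclusive.
The stretches of a lane are disjoint, and appear in increasing or in decreasing
order of $n$. Orient each lane in the direction of increasing $n$.
Every stretch now has an {\em entry}\/ and an {\em exit}.

\paragraph{Step 4: Cancelling permutations.}
Fix $n$ and let $i=i_n$. The entries and exits of the $n$-th stretches
are outside $Q_i$, since passages through $Q_i$ lie within runs, including their ends.
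Form a graph $J_n$ from the $\lambda$ stretches numbered $n$ by deleting $Q_i$,
and adding all $Q_i$-paths of $S_i$ whose ends lie on these stretches.

No set $Z$ of fewer than $\lambda$ vertices separates the entries from
the exits in $J_n$. Indeed, some stretch avoids $Z$, and by~(b) each
of its passages through $Q_i$ can be replaced by one in $S_i$ that avoids $Z$.
By Menger's theorem, $J_n$ contains $\lambda$ disjoint paths from the entries
to the exits. They define a permutation $\sigma_n$ of the lanes.

Since $N>r!$, two of the products $\sigma_n\cdots\sigma_1$ coincide.
So $\sigma_{n_2}\cdots\sigma_{n_1+1}$ is the identity for some $n_1<n_2$.
For all $n_1<n\leq n_2$, replace the $n$-th stretches by the paths found in $J_n$.
These paths use only vertices of the $n$-th stretches and of $Q_{i_n}$,
so they are disjoint from each other and from the rest of $M$.
The path that enters stretch $n_1+1$ in some lane leaves stretch $n_2$
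in the same lane. Hence we get an equivalent linkage in $\Gamma_{I'}$,
where $I'=I\setminus\{i_n:n_1<n\leq n_2\}$.
This contradicts the minimality of $I$, and proves the claim
and the lemma (with $f=f_0+4k$).
\end{proof}

\subsection{Proof of Theorem~\ref{core}}

Take $r$ and $f$ from Lemma~\ref{reroute}, and let $\delta$ be
a sufficiently small constant times $\e/K$.
For each node $x$, define $\Sk(x)$ and $\Del(x)$ by Lemma~\ref{skel}.
A retained edge is {\em owned}\/ by the lower of the nodes
whose bags contain its endpoints. A node owns at most $K^2$ edges.
Draw $K^2/\delta$ edges at each node $x$, and add to $\Del(x)$ the edges
that it owns but did not draw. Their expected weight is at most $\delta\mu_x$.

\paragraph{Coarsening the tree.}
Let $\Top(x)$ be the smallest subtree with top node $x$ whose bags contain all
vertices of $\Sk(x)$ in $U_x$. The {\em successors}\/ of $x$ are the nodes
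outside $\Top(x)$ whose parents are in $\Top(x)$.
The root is a {\em leader}, and so is every successor of a leader.
From now on we work in the tree of leaders.
Given a vertex $u$, we can list the leaders whose regions contain $u$,
by working down from the root.

Let $\Core(x)$ consist of $\Sk(x)$ and of the edges that the nodes of $\Top(x)$
both own and drew. It has polynomial size and no vertex in the region of a successor.
Every edge of $E_x$ that is in no set $\Del(\cdot)$ belongs to $\Core(x)$,
or to $E_z$ for a successor $z$.
Let $B_x^+$ be the union of $B_x$ and the bags of $\Top(x)$.
It has polynomial size, and contains $B_z$ for every successor $z$.
A model has maximum degree at most $k$ and at most $k$ components.
So it uses edges of $E_z$ for at most $p_x=k(|B_x^+|+1)$ successors $z$ of $x$.

\begin{lem}[a sample dominates most items]\label{occam}
Let each item $\iota$ in a finite set have a weight and a $B$-graph $A_\iota$.
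Suppose that a draw yields each item with probability at least its weight
divided by $\mu$. Let $A$ be the union of the graphs of the items obtained
in sufficiently many, $\poly((1+|B|)/\delta)$, draws. Then the items with
$A_\iota\not\preceq_BA$ have expected total weight at most $2\delta\mu$.
\end{lem}

\begin{proof}
Call a class of (Q4) {\em deficient}\/ if the items that it does not dominate
weigh more than $\delta\mu$. The probability that $N$ draws miss all these items
is at most $e^{-\delta N}$. But $A$ dominates every drawn item.
By a union bound, the class of $A$ is deficient with probability at most
$2^{O(1+|B|^2)}e^{-\delta N}\leq\delta$. The total weight is at most $\mu$.
\end{proof}

\paragraph{The actual algorithm.}
Let $J=f+1$. For each leader $x$ we define graphs
$D_0(x),\ldots,D_J(x)\subseteq E_x$, starting with $D_0(x)=\emptyset$.
For the analysis only, we also {\em mark}\/ some vertices.
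Stage $j\geq1$ has two parts, each using fresh draws.
\begin{enumerate}
\item
For each leader $y$, form $2p_y+1$ disjoint {\em groups}\/ of successors,
one after another. To form a group, draw vertices at $y$ and take the successors
whose regions were hit and that are in no earlier group.
The number of draws is that of Lemma~\ref{occam} for $B_y^+$
and accuracy $\delta/(2p_y+1)$. The {\em graph of a group}\/ is the union
of $D_{j-1}(z)$ over its members $z$. Let $\Side_j(y)$ be the union
of the graphs of all groups.

Mark all of $U_z$ whenever a successor $z$ is in no group and $D_{j-1}(z)$
is not dominated, under $\preceq_{B_y^+}$, by the graph of every group.

\item
For a leader $x$ and $u\in U_x$, let
$$\Chain_j(x,u)=\bigcup_y\big(\Core(y)\cup\Side_j(y)\big),$$
where $y$ ranges over $x$ and the leaders below it whose regions contain $u$.
Draw vertices $u$ at $x$, as many as Lemma~\ref{occam} requires for $B_x$
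and $\delta$, and let $D_j(x)$ be the union of their chains.

Mark every $u\in U_x$ with $\Chain_j(x,u)\not\preceq_{B_x}D_j(x)$.
\end{enumerate}
The algorithm outputs $D_J({\rm root})$. Computing $D_j(x)$ takes polynomially
many cores and polynomially many graphs $D_{j-1}(\cdot)$.
Since $J$ is constant, the total cost is $\poly(K/\e)$.

\paragraph{The analysis.}
Let $G^\circ$ be $G'$ without the sets $\Del(x)$ and without the edges
incident with marked vertices. We apply Lemma~\ref{occam} conditionally on
all earlier choices. In Part~1 the items are the successors $z$ outside earlier groups,
with weights $\deg(U_z)$. In Part~2 they are the vertices, with weights $\deg(u)$.
So each stage marks vertices of expected total degree at most $4\delta\mu_x$
per leader $x$. The expected weight removed from $G'$ is therefore
$O(\delta\sum_x\mu_x)=O(\delta K)\leq\e/20$. Under the hypothesis of the theorem,
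$G^\circ\notin\Pi$ with probability at least $0.95$.

Call a leader {\em alive}\/ if its region has an unmarked vertex.
For a subtree $\Sigma$ of the tree of leaders, let
$\Core(\Sigma)=\bigcup_{y\in\Sigma}\Core(y)$.
We use a variant of the Strahler number. The empty tree has {\em rank}~0.
A nonempty rooted tree has rank at most $j$ if it has a path starting at its top
node whose removal leaves subtrees of rank at most $j-1$.

\begin{lem}[a witness of constant rank]\label{witness}
If $G^\circ\notin\Pi$, then $\Core(\Sigma)\notin\Pi$ for some tree $\Sigma$
of alive leaders that contains the root and has rank at most $J$.
\end{lem}

\begin{proof}
Let $A_x=G^\circ\cap E_x$. This set is $r$-certified by $\Sk(x)$,
and it is empty if $x$ is not alive. We build $\Sigma$ depth by depth.
We keep a set of {\em pending}\/ alive leaders at the next depth, such that
$\Core(\Sigma)\cup\bigcup_{x\ {\rm pending}}A_x\notin\Pi$
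and $\Core(\Sigma)$ avoids their regions.
Initially $\Sigma$ is empty and only the root is pending.

Apply Lemma~\ref{reroute} to the pending regions, with $F=\Core(\Sigma)$,
and obtain a set $I$ of at most $f$ pending leaders. Add all pending leaders
to $\Sigma$. The new pending leaders are the alive successors of members of $I$.
The invariant is preserved, since $\Sk(x)\subseteq\Core(x)$
and $A_x$ is contained in the union of $\Core(x)$ and the sets $A_z$ of its successors.

At the end $\Core(\Sigma)\notin\Pi$, and $\Sigma$ has at most $f$ non-leaves
at each depth. Such a tree has rank at most $f+1$, by induction on $f$.
Indeed, a longest path from the top contains a non-leaf of every depth that has one.
\end{proof}

\begin{lem}[the sample dominates the witness]\label{dominate}
If $\Sigma$ is a tree of alive leaders with top node $x$ and rank at most $j\leq J$,
then $\Core(\Sigma)\preceq_{B_x}D_j(x)$.
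\end{lem}

\begin{proof}
We use induction on $j$. Suppose that $F\cup\Core(\Sigma)\notin\Pi$,
where we may assume that $F$ meets $G$ only in $B_x$.
Let $x=y_0,\ldots,y_m$ be the path given by the definition of rank.
Each subtree $\Sigma_z$ left by removing this path has as its top node a successor $z$
of some $y_i$, and the rest of the graph avoids $U_z$.
By induction we may replace the graphs $\Core(\Sigma_z)$ by $D_{j-1}(z)$,
one at a time, and remain outside $\Pi$.

Now treat $i=0,\ldots,m$ in turn, writing $y=y_i$. Fix a model in the current graph.
Among the graphs $D_{j-1}(z)$ hanging from $y$, discard those that it does not use.
At most $p_y$ remain. The groups at $y$ in stage $j$ are disjoint.
So at least $p_y$ of them contain neither a remaining $z$ nor $y_{i+1}$ (if it exists),
and the current graph avoids the regions of their members.
A remaining $z$ that is in no group is alive, so $D_{j-1}(z)$ is dominated
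by the graph of every group. Replace each such $D_{j-1}(z)$ by the graph of
a different unused group. We remain outside $\Pi$, and all that now hangs
from $y$ off the path is contained in $\Side_j(y)$.

Let $u\in U_{y_m}$ be unmarked. The final graph is contained in
$F\cup\Chain_j(x,u)$, and $\Chain_j(x,u)\preceq_{B_x}D_j(x)$.
Hence $F\cup D_j(x)\notin\Pi$.
\end{proof}

By Lemmas~\ref{witness} and~\ref{dominate} (with $F$ empty),
$G^\circ\notin\Pi$ implies $D_J({\rm root})\notin\Pi$.
Theorem~\ref{core} follows. \qed

\section{The Hierarchy Oracle}\label{hier:sec}

\begin{theo}[local access to a hierarchy]\label{hier}
Fix $t$, and let $\alpha>0$ be sufficiently small.
There is a randomized oracle that, on every weighted graph $G$,
gives access to a $\poly(1/\alpha)$-hierarchy using $\poly(1/\alpha)$ queries
per call. If $G$ is $K_t$-minor-free, then the expected weight
of the edges that are not retained is $O(\alpha)$.
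\end{theo}

\subsection{The construction}

\paragraph{Parameters.}
Let $b=2\lceil d_t\rceil+1$, and set
$$L=1+b\alpha^{-b^2},\qquad\theta=\alpha/L,\qquad\rho=\alpha\theta,\qquad
T=\lceil(\alpha\rho)^{-3}\rceil,\qquad\beta=\alpha\theta/(TL).$$
Let $h_0=\poly(1/\beta)$ be the treedepth bound of (Q2) for
$q=\lceil2/\beta\rceil$, and set
$$K_0=h_0/\beta,\qquad W=4K_0/\beta,\qquad\kappa=\theta/(2K_0W),\qquad
\eta=\alpha\rho\kappa/8,\qquad N=\lceil(2/\kappa)\ln(1/\eta)\rceil.$$
All these quantities and their inverses are at most $\poly(1/\alpha)$.
For small $\alpha$ we therefore have
\begin{equation}\label{param}
\sqrt{\ln(1+1/\kappa)/T}\leq\alpha\rho.
\end{equation}

\paragraph{Levels and walks.}
The {\em level}\/ of $v$ is $\lev(v)=\lfloor\log_W\deg(v)\rfloor$.
(The unknown factor in the degree oracle only shifts the breakpoints
between levels, which does not affect the argument.)
Each level is declared {\em dead}\/ independently with probability $\alpha$.
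The other levels, and their vertices, are {\em live}.
For a live level $j$, let $V_j$ be its set of vertices, and let $G_j$ be
the subgraph induced by the live vertices of level at most $j$.
The walk $P_j$ stays put with probability $1/2$. Otherwise it draws an incident
edge, and crosses it if the edge is in $G_j$.
It is reversible with respect to $\deg$, and has nonnegative eigenvalues.

Choose $s$ uniformly in $\{0,\ldots,T-1\}$.
For $v\in G_j$ and $c\in V_j$, let $p_j(v,c)=P_j^s(v,c)$, and let $q_j(v)$ be
the vector with coordinates $\max(p_j(v,c)-\kappa,0)$. By stationarity,
\begin{equation}\label{stat}
\sum_{v\in G_j}\deg(v)\,p_j(v,c)=\deg(c).
\end{equation}

\paragraph{Labels.}
Give each vertex $c$, and the symbol $\bot$, an independent exponential
random variable $r_c$ of mean~1. Extend any nonnegative vector $z$
by $z_\bot=\rho$, and let its {\em label}\/ be the index $c$ that minimizes $r_c/z_c$.
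The label is $\bot$ with probability $\rho/(\rho+\|z\|_1)$.
Two extended vectors $z,z'$ both get a label $c$ in their common support with probability
$1/\sum_a\max(z_a/z_c,z'_a/z'_c)\geq\min(z_c,z'_c)/\sum_a\max(z_a,z'_a)$.
Summing over $c$ gives
\begin{equation}\label{corr}
\Pr[\mbox{$z$ and $z'$ get different labels}]\leq\|z-z'\|_1/\rho.
\end{equation}

\paragraph{Approximating the vectors.}
For each live $v$ and each live $j\geq\lev(v)$, consider $N$ independent walks
of $P_j$ of length $s$ from $v$. We use the same coins for all $j$:
the proposed move depends only on $v$, the number of the walk, the time,
and the current vertex. Say that $v$ {\em meets}\/ level $j$ if one of the
walks of $P_j$ visits $V_j$, and call $c\in V_j$ a {\em candidate}\/
if one of them ends at $c$.

The levels met by $v$ can be listed from the top down.
Run the $N$ walks with some cap on the level (initially, no cap), and let $j$ be
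the highest level visited. The walks are the same for every smaller cap
that is at least $j$. So $j$ is met, and no higher level up to the cap is met.
Lower the cap to $j-1$ and repeat, stopping after level $\lev(v)$.
We abandon the search if $v$ meets more than $h=NT/\alpha$ levels.

For each candidate $c$, reliably estimate $p_j(v,c)$ up to $\pm\eta$.
Define $\hat q_j(v)$ as $q_j(v)$, but using these estimates,
and with zeros for non-candidates.
A coordinate with $p_j(v,c)<\kappa/2$ is zero in both vectors.
Any other coordinate has expected error at most
$\eta+e^{-\kappa N/2}\leq2\eta\leq(4\eta/\kappa)\,p_j(v,c)$.
By~\eqref{stat},
\begin{equation}\label{err}
{\rm E}\Big[\sum_j\sum_{v\in G_j}\deg(v)\,\|\hat q_j(v)-q_j(v)\|_1\Big]
\leq8\eta/\kappa=\alpha\rho.
\end{equation}
Let $\lambda_j(v)$ be the label of $\hat q_j(v)$.
It equals $\bot$ if $v$ does not meet level $j$.

\paragraph{The tree.}
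We {\em discard}\/ $v$ if it is not live, if it meets more than $h$ levels,
or if $\lambda_{\lev(v)}(v)=\bot$. The {\em address}\/ of any other vertex $v$
is the list of all pairs $(j,\lambda_j(v))$ with $\lambda_j(v)\ne\bot$,
in decreasing order of $j$. It has length at most $h$, ends at level $\lev(v)$,
and can be computed with $\poly(1/\alpha)$ queries.
The nodes of the tree are the addresses that occur and the empty list,
which is the root, ordered by the prefix relation.
The bag of a node consists of the vertices with that address.

At the root we draw a random endpoint of a random edge, and set $\mu_{\rm root}=2$.
At a node $x$ whose last pair is $(j,c)$, we draw the endpoint of an $s$-step walk
of $P_j$ from $c$, and set $\mu_x=2\deg(c)/\kappa$.
Every $u\in U_x$ has $\lambda_j(u)=c$, and so $p_j(u,c)\geq\kappa/2$.
By reversibility, $u$ is drawn with probability at least $\deg(u)/\mu_x$.

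If $u$ is in the bag of $x$, then $u$ and $c$ have the same level,
so $\mu_x\leq(2W/\kappa)\deg(u)$. As the bags are disjoint, and only the root
has an empty bag, $\sum_x\mu_x\leq2+4W/\kappa$.
It also follows that each vertex of the bag is drawn with probability
at least $\kappa/2W$. So the bag has size at most $2W/\kappa$, and can be listed reliably.
Applying this listing to every prefix of the address of $v$, we learn
which prefixes are nodes and what their bags are.
We have obtained an oracle for a $\poly(1/\alpha)$-hierarchy.

\subsection{Bounding the lost weight}

An edge $uv$ is retained if neither endpoint is discarded and
$\lambda_j(u)=\lambda_j(v)$ for every $j$ with $uv\in G_j$.
Indeed, the address of the endpoint of higher level is then a prefix of the other address.
The first claim holds for every graph.

\begin{clm}[the vectors vary slowly]\label{smooth}
For every choice of the live levels,
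$${\rm E}_s\Big[\sum_j\sum_{uv\in G_j}w(uv)\,\|q_j(u)-q_j(v)\|_1\Big]\leq8\alpha\rho.$$
\end{clm}

\begin{proof}
Fix $j$ and $c\in V_j$. Write $P=P_j$ and $p^i(v)=P^i(v,c)$,
so that $p^{i+1}=Pp^i$, and let $\varphi_i=\sqrt{p^i+\kappa}$.
Let $\Psi(z)=(z+\kappa)\ln(1+z/\kappa)-z$ and
$\Phi_i=\sum_v\deg(v)\Psi(p^i(v))$.
Then $\Phi_i\geq0$ and $\Phi_0\leq\deg(c)\ln(1+1/\kappa)$.
The inequality $x\ln(x/y)-x+y\geq(\sqrt x-\sqrt y)^2$ gives
$$\Psi(z)-\Psi(z')-\Psi'(z')(z-z')\geq\big(\sqrt{z+\kappa}-\sqrt{z'+\kappa}\big)^2.$$
Take $z=p^i(u)$ and $z'=p^{i+1}(v)$, and average over a step from $v$ to $u$. We get
\begin{align*}
\sum_uP(v,u)\Psi(p^i(u))-\Psi(p^{i+1}(v))
&\geq\sum_uP(v,u)(\varphi_i(u)-\varphi_{i+1}(v))^2\\
&\geq\frac12\sum_{u\ne v}P(v,u)(\varphi_i(u)-\varphi_i(v))^2,
\end{align*}
where the last step uses $P(v,v)\geq\sum_{u\ne v}P(v,u)$.
Multiplying by $\deg(v)$ and summing yields
$\Phi_i-\Phi_{i+1}\geq\frac12\sum_{uv\in G_j}w(uv)(\varphi_i(u)-\varphi_i(v))^2$.
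By telescoping,
$${\rm E}_s\Big[\sum_{uv\in G_j}w(uv)(\varphi_s(u)-\varphi_s(v))^2\Big]
\leq2\deg(c)\ln(1+1/\kappa)/T.$$
The $c$-th coordinates of $q_j(u)$ and $q_j(v)$ are equal unless
$\max(p^s(u),p^s(v))>\kappa$. So they differ by at most
$|\varphi_s(u)-\varphi_s(v)|\sqrt{8(p^s(u)+p^s(v))}$.
By Cauchy--Schwarz, \eqref{stat} and~\eqref{param}, coordinate $c$ contributes
at most $4\deg(c)\alpha\rho$. Now sum over $c$.
\end{proof}

For the rest of this section, assume that $G$ is $K_t$-minor-free.

\begin{clm}[the structure of $G$]\label{struct}
There is a set $Z$ with $\deg(Z)\leq4\beta$, independent of the random choices,
such that the following hold in $G-Z$.
\begin{enumerate}
\item Every connected set $C$ satisfies $\deg(C)\leq K_0\max_{v\in C}\deg(v)$.
\item For every $j$, a connected set of vertices of level at most $j$
has neighbors in at most $b$ levels above $j$.
\end{enumerate}
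\end{clm}

\begin{proof}
By (Q2), we can delete vertices of total degree at most $\beta$
and leave treedepth at most $h_0$. In the corresponding forest, delete each $v$
whose degree is less than $1/K_0$ times the total degree of its subtree.
This costs at most $2h_0/K_0=2\beta$. Every connected set has a member
that is an ancestor of all its members, so Item~1 holds.

For each integer $j$, consider the components of the remaining graph
restricted to levels at most $j$. Let $F_j$ be the set of remaining vertices
of level at least $j+2$. Call a component {\em wide}\/ if it has more than
$2\lceil d_t\rceil$ neighbors in $F_j$. Contracting the wide components gives
a minor of $G$, so by the edge bound in (Q1) there are at most $|F_j|$ of them.
By Item~1, each has total degree at most $K_0W^{j+1}$.
Delete the wide components for all $j$ at once. This costs at most
$$\sum_j|F_j|K_0W^{j+1}\leq\sum_v2K_0W^{\lev(v)-1}\leq4K_0/W=\beta.$$
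Item~2 follows, with one additional level allowed for $j+1$.
\end{proof}

For a live level $j$, call a component of $G_j-Z$ {\em active}\/ if it meets $V_j$.
For $u\notin Z$, let $L(u)$ be the number of levels $j$ for which $u$
lies in an active component of $G_j-Z$.
The dead levels are there to make the next claim true.
Its bound does not depend on $T$ or $\beta$.

\begin{clm}[few active levels]\label{few}
For every $u\notin Z$, we have ${\rm E}[L(u)]\leq L$.
\end{clm}

\begin{proof}
Assume that $u$ is live. Let $j_1=\lev(u)<j_2<\cdots$ be the levels counted
by $L(u)$, and let $C_1\subset C_2\subset\cdots$ be the corresponding components.
Let $\Lambda_i$ be the set of live levels above $j_i$ in which $C_i$ has
a neighbor outside $Z$. Then $|\Lambda_i|\leq b$.
The sequence ends when $\Lambda_i$ is empty, and otherwise $j_{i+1}=\min\Lambda_i$.

We reveal the status of the levels gradually. To determine $C_{i+1}$,
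we need only the levels up to $j_{i+1}$ and those adjacent to $C_i$.
The component $C_{i+1}$ is adjacent to at most $b$ levels above $j_{i+1}$
whose status has not been revealed. With conditional probability at least $\alpha^b$
all of them are dead, and then $\Lambda_{i+1}=\Lambda_i\setminus\{j_{i+1}\}$.
So from any point, the sequence ends within $b$ further steps with probability
at least $\alpha^{b^2}$. Its expected length is at most $1+b\alpha^{-b^2}$.
\end{proof}

\begin{clm}[most vertices have large vectors]\label{mass}
For every $s$, the live vertices $v$ with $\|q_{\lev(v)}(v)\|_1<\theta$
have expected total degree $O(\alpha)$.
\end{clm}

\begin{proof}
Let $C$ be an active component of $G_j-Z$, and let $P_C$ be the walk $P_j$
with moves out of $C$ refused. We exclude $Z$ and two further sets of vertices.

First, exclude $A=\{v\in C\cap V_j:P_C^s(v,V_j)<2\theta\}$.
The eigenvalues of $P_C$ are nonnegative, and the constant function has eigenvalue~1.
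Hence
$$\frac{\deg(A)^2}{\deg(C)}\leq\sum_{v\in A}\deg(v)P_C^s(v,A)\leq2\theta\deg(A),$$
and so $\deg(A)\leq2\theta\deg(C)$. Summed over all $j$ and $C$,
this is at most $2\theta\sum_{u\notin Z}\deg(u)L(u)$,
whose expectation is at most $4\theta L=4\alpha$.

Second, couple $P_j$ and $P_C$ from $v\in C\cap V_j$. They agree until
$P_j$ moves into $Z$. Let $\pi(v)$ be the probability that this happens within
$s$ steps, and exclude $v$ if $\pi(v)>\theta/2$. By stationarity of $P_C$,
we have $\sum_{v\in C\cap V_j}\deg(v)\pi(v)\leq T\cdot w(C,Z)$,
where $w(C,Z)$ is the weight of the edges between $C$ and $Z$.
Summed over all $j$ and $C$, this is $T\sum_{u\notin Z}L(u)\,w(u,Z)$.
Its expectation is at most $TL\deg(Z)\leq4\alpha\theta$.
So these vertices have expected total degree at most $8\alpha$.

Every other $v\in C\cap V_j$ satisfies $\sum_{c\in C\cap V_j}p_j(v,c)\geq3\theta/2$.
By Claim~\ref{struct} we have $|C\cap V_j|\leq K_0W$.
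Therefore $\|q_j(v)\|_1\geq3\theta/2-\kappa K_0W=\theta$.
\end{proof}

\paragraph{Completing the proof of Theorem~\ref{hier}.}
We bound each source of loss in expectation.
The dead levels have total degree $2\alpha$.
By stationarity, the vertices that meet level $j$ have total degree
at most $NT\deg(V_j)$. So those that meet more than $h$ levels
have total degree at most $2NT/h=2\alpha$.
By~\eqref{corr} and~\eqref{err}, the vertices $v$ for which some $\lambda_j(v)$
differs from the label of $q_j(v)$ have total degree at most $\alpha$.

It remains to consider the labels of the exact vectors.
By~\eqref{corr} and Claim~\ref{smooth}, the edges whose endpoints get
different labels at some level have weight at most $8\alpha$.
A vertex with $\|q_{\lev(v)}(v)\|_1\geq\theta$ gets the label $\bot$ at its own level
with probability at most $\rho/\theta=\alpha$.
The other vertices are covered by Claim~\ref{mass}. \qed

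\section{The Testers}

\paragraph{Proof of Theorem~\ref{main}.}
Let the members of $\Pi$ exclude $K_t$, and use Theorem~\ref{hier}
with $\alpha$ a sufficiently small constant times $\e$. The tester has two steps.
\begin{enumerate}
\item By drawing $O(\e^{-2})$ edges, estimate the weight of the edges that
are not retained, up to $\pm\e/8$ with probability $0.95$.
Reject if the estimate exceeds $3\e/8$.
\item Run the algorithm of Theorem~\ref{core} with parameter $\e/2$.
Accept if and only if its output is in $\Pi$.
\end{enumerate}
If $G\in\Pi$, then by Markov's inequality the lost weight is at most $\e/4$
with probability $0.95$. So Step~1 passes with probability at least $0.9$.
Step~2 then accepts, since its output is a subgraph of $G$.

Now let $G$ be $\e$-far from $\Pi$, and fix the hierarchy.
If the lost weight exceeds $\e/2$, then Step~1 rejects with probability
at least $0.95$. Otherwise $G'$ satisfies the hypothesis of Theorem~\ref{core}
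for $\e/2$, and Step~2 rejects with probability at least $0.95$.
The reliable tasks add $0.01$ to the error,
and the number of queries is $\poly(1/\e)$. \qed

\paragraph{Proof of Theorem~\ref{vdf}.}
As in~\cite{G2}, give each edge $uv$ the weight $\D(u)+\D(v)$.
Let $G^+$ consist of the edges of positive weight,
and let $\Omega\leq d$ be their total weight. If $G\in\Pi$ then $G^+\in\Pi$.
Removing an edge changes at most two entries in the incidence list of each endpoint.
So removing edges of total weight $z$ moves the incidence function
by at most $2z/d$. Hence, if $G$ is $\e$-far from $\Pi$ under $\D$,
then $\Omega>\e d/2$, and $G^+$ with normalized weights is $\e/2$-far from $\Pi$.

We run the tester of Theorem~\ref{main} on $G^+$ with parameter $\e/2$.
A degree query or a random incident edge costs $O(d)$ queries to $g$ and to
the evaluation oracle. To draw an edge, we draw $v\gets\D$ and a uniform $i\in[d]$,
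until $g(v,i)\ne\bot$. This gives the right distribution, and each attempt succeeds
with probability $\Omega/d$. We accept if the total number of attempts exceeds
$200/\e$ times the query bound of the emulated tester.
When $G$ is $\e$-far from $\Pi$, this happens with probability at most $0.01$. \qed

\paragraph{Proof of Corollary~\ref{sep}.}
The strong tester is given by Theorem~\ref{vdf}.
For the second part we use the standard girth argument (cf.~\cite{GR}).
Suppose that a one-sided error tester makes at most $q$ queries for $\e=1/2d$.
Let $G$ be a 3-regular graph of girth greater than $q$ on sufficiently many
vertices, and let $\D$ be uniform. More than $|V|/2$ edges must be removed
to make $G$ cycle-free, so $G$ is $\e$-far from being cycle-free.
In any execution, the revealed edges form a forest. Fill the remaining
entries of the vertices seen with fresh leaves. This gives a cycle-free graph on $V$
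that is consistent with all answers, under the same $\D$.
So the tester always accepts $G$, which is a contradiction. \qed

\end{document}
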